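\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Poly}{\mathbb{P}}
\newcommand{\Xz}{X_{h,0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Osc}{\mathcal{O}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Sharp orders of convergence of finite elements and Discontinuous Skeletal Gradient Discretisations for the degenerate $p$-Laplace problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the order at which gradient schemes approximate smooth solutions of the $p$-Laplace problem with $p>2$, making no assumption on the set of critical points. On quasi-uniform meshes of a convex polytope, conforming $\Poly^1$ finite elements and lowest-order Discontinuous Skeletal Gradient Discretisations (DSGD) are shown to converge in $W^{1,p}$ with order $1$. The order previously known for finite elements was $2/p$. For any degree $k\ge1$, DSGDs converge with every order below $1+1/p$, and this exponent cannot be improved if $p$ is not an even integer. For $p\ge3$, we also obtain every order below $2$ in the maximum norm. The proof bounds the oscillation of the error by counting the low modes of a degenerate weighted Laplacian, and estimates their number by semialgebraic geometry. No discrete maximum principle is required.
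\end{abstract}

\maketitle

\section{Introduction}

The $p$-Laplace equation is the model on which discretisations of non-linear diffusion are usually analysed and tested. For $p>2$, its linearisation loses ellipticity at the critical points of the solution. This degeneracy has left a basic question unanswered: when the exact solution is smooth, at what order does the discrete gradient converge in $L^p$?

For conforming $\Poly^1$ finite elements, Glowinski and Marrocco \cite{GM} obtained the order $1/(p-1)$; see also \cite[Section 5.3]{Ciarlet}. Tyukhtin \cite{Tyukhtin} and Chow \cite{Chow} raised it to $2/p$. Barrett and Liu \cite{BL} introduced quasi-norms and, under additional conditions on the data, deduced optimal bounds in $W^{1,q}$ for some $q\le2$. Optimal quasi-norm estimates are now available under natural regularity assumptions \cite{EL,DR,Kaltenbach}, but they again give the order $2/p$ in $W^{1,p}$. This order tends to zero as $p$ grows, although the interpolation error is of order $1$. Second-order estimates in the maximum norm, such as those of \cite{FR}, require a non-degenerate linearisation.

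The situation is similar for high-order methods on polytopal meshes. Di Pietro, Droniou and Manzini \cite{DDM} constructed Discontinuous Skeletal Gradient Discretisations (DSGD) of any degree $k\ge0$, for which the Gradient Discretisation Method \cite{GDM} gives the order $(k+1)/(p-1)$ when both the solution and its flux are smooth. In their tests, high degrees converge faster than this for $p=4$, while for $p=3$ the regularity of the flux limits the order. The exponent $(k+1)/(p-1)$ is also the one known for Hybrid High-Order (HHO) methods \cite{DD17,HM}; the improvements in \cite{DDH} concern $p\le2$. Recently, Carstensen and Tran \cite{CT} reached Chow's order $2(k+1)/p$ for a local discontinuous Galerkin method of degree $k+1$, again assuming a smooth flux.

In this paper we prove that, for every $p>2$ and every sufficiently smooth solution, $\Poly^1$ finite elements and DSGDs of degree $0$ converge with order $1$ in $W^{1,p}$. For DSGDs of degree $k\ge1$ we obtain the order $1+1/p$, up to an arbitrarily small loss, and a matching lower bound when $p$ is not an even integer. For $p\ge3$ we also prove almost second-order convergence in the maximum norm. The critical set of the solution is arbitrary, and the flux is not assumed to be smooth.

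The main new ingredient is a maximum-norm stability argument for degenerate equations. To each value taken by the error we attach a function whose Rayleigh quotient, for a regularisation of the weight $|\nabla u|^{p-2}$, is bounded. Distant values give functions with disjoint supports, and the smoothness of $u$ limits the number of such functions.

Several tools come from elsewhere. The replacement of a smooth function by polynomials on small cubes follows Yomdin's quantitative Sard theory \cite{Yomdin}. The count is a form of Neumann bracketing, carried out on the Lipschitz cells of Kurdyka and Parusi\'nski \cite{KP}. Our Hardy inequality is proved by an integration by parts similar to that of Lions and Villani \cite{LV}. An auxiliary H\"older estimate is obtained by the compactness method of Avellaneda and Lin \cite{AL}; for linear equations and under angle conditions, estimates of this kind were proved in \cite{AC,DSS}. Campanato iterations were applied to finite elements by Dolzmann \cite{Dolzmann}.

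Section \ref{sec:schemes} describes the schemes and the four properties on which the analysis rests. Section \ref{sec:orders} states the main results and explains the idea of the proof. Section \ref{sec:links} discusses their scope and their links with other estimates. All proofs are in \ref{sec:proofs}, so that readers interested only in the results can stop after Section \ref{sec:links}.

\section{Gradient schemes for the $p$-Laplace problem}\label{sec:schemes}

\subsection{Continuous and discrete problems}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open convex polytope, fix $p>2$, and set $\sigma(\xi):=|\xi|^{p-2}\xi$. We consider a solution $u\in C^2(\overline\Omega)$ of
\[
-\Div\sigma(\nabla u)=f\quad\text{in }\Omega,
\]
with Dirichlet data that need not be homogeneous.

Let $(\mathcal T_h,\mathcal F_h)$ be a sequence of polytopal meshes with sizes $h\le\frac12$ tending to $0$. We assume that it is regular in the sense of \cite[Definition 1.9]{DD20}: each mesh has a shape-regular matching simplicial submesh, whose simplices are comparable in size to the elements that contain them. We also assume quasi-uniformity, that is, all element diameters are comparable to $h$. The faces of an element $T$ form the set $\mathcal F_T$, and $n_{TF}$ is the outer unit normal.

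A gradient discretisation provides a space of unknowns $X_h$, a subspace $\Xz$ accounting for homogeneous boundary conditions, and linear reconstructions $\Pi_h$ of functions and $\nabla_h$ of gradients. Given an interpolator $I_h$, the gradient scheme reads: find $u_h\in I_hu+\Xz$ such that
\begin{equation}\label{eq:scheme}
\int_\Omega\sigma(\nabla_hu_h)\cdot\nabla_hv=\int_\Omega f\,\Pi_hv\qquad\forall v\in\Xz.
\end{equation}
It has a unique solution by strict convexity.

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. Unless otherwise stated, $C$ depends only on $\Omega$, $p$, the polynomial degrees, and the constants in the assumptions on the meshes and stabilisations.

\subsection{Two families of gradient discretisations}

Fix an integer $k\ge0$. The first family consists of the \emph{Lagrange finite elements} of degree $k+1$ on matching simplicial meshes, with $\Pi_hv=v$, $\nabla_hv=\nabla v$, and $I_h$ the nodal interpolator. The $\Poly^1$ method thus corresponds to $k=0$.

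The second family consists of the \emph{DSGDs} of \cite{DDM}. Let $l\in\{k-1,k,k+1\}$ with $l\ge0$. An element $v\in X_h$ is a collection of polynomials $v_T\in\Poly^l(T)$ and $v_F\in\Poly^k(F)$, and $v\in\Xz$ if $v_F=0$ on boundary faces. The interpolator $I_h$ takes $L^2$-projections on elements and faces. On each element, $\Pi_hv=v_T$ and $\nabla_hv=G_Tv+S_Tv$, where $G_Tv\in\Poly^k(T)^d$ is defined by
\[
\int_TG_Tv\cdot\phi=-\int_Tv_T\Div\phi+\sum_{F\in\mathcal F_T}\int_Fv_F\,\phi\cdot n_{TF}\qquad\forall\phi\in\Poly^k(T)^d,
\]
and $S_T$ is any local stabilisation that satisfies the design conditions (S1)--(S3) of \cite{DDM}. We use only the following facts, for which we refer to \cite[Section 3 and Appendix A]{DDM}. The field $S_Tv$ is orthogonal to $\Poly^k(T)^d$, and is piecewise polynomial of bounded degree on a regular partition of $T$. On $T$, $\nabla_hI_h\zeta=\nabla\zeta$ for all $\zeta\in\Poly^{k+1}(T)$. Finally,
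\begin{equation}\label{eq:equiv}
\|\nabla_hv\|_{L^2(T)}^2\simeq\|\nabla v_T\|_{L^2(T)}^2+h^{-1}\sum_{F\in\mathcal F_T}\|v_F-v_T\|_{L^2(F)}^2.
\end{equation}

\subsection{Common properties}

For $\psi\in H^1(\Omega)^d$ and $v\in\Xz$, define the conformity defect
\[
W_h(\psi,v):=\int_\Omega\big(\psi\cdot\nabla_hv+\Pi_hv\,\Div\psi\big).
\]

\begin{enumerate}
\item[\textbf{(P1)}] \emph{Nodal structure.} The elements of $X_h$ are vectors of values $v_i$ attached to nodes $x_i$. Those of $\Xz$ are the vectors that vanish at the boundary nodes, which lie on $\partial\Omega$. Each element $T$ has a set $\mathcal N_T$ of boundedly many nodes, located in its closed convex hull. Each face of $T$ carries a node of $\mathcal N_T$ that is shared with the neighbouring element or, for a boundary face, is a boundary node. Setting
\[
Dv:=h^{-1}\max_{i,j\in\mathcal N_T}|v_i-v_j|\quad\text{on }T,
\]
we have, on $T$ and for $i\in\mathcal N_T$,
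\[
\|\nabla_hv\|_{L^\infty(T)}\simeq\fint_T|\nabla_hv|\simeq Dv,\qquad|\Pi_hv-v_i|\lesssim h\,Dv.
\]

\item[\textbf{(P2)}] \emph{Consistency.} If $\zeta$ is affine and $v_i=\zeta(x_i)$ for all $i\in\mathcal N_T$, then $\nabla_hv=\nabla\zeta$ on $T$. For $1\le j\le k+1$ and $\zeta\in C^{j+1}(\R^d)$,
\[
|\nabla_hI_h\zeta-\nabla\zeta|(x)\lesssim h^j\|\nabla^{j+1}\zeta\|_{L^\infty(B(x,h))}.
\]

\item[\textbf{(P3)}] \emph{Local limit-conformity.} For $\psi\in H^1(\Omega)^d$ and $v\in\Xz$,
\[
|W_h(\psi,v)|\lesssim\sum_{T\in\mathcal T_h}\|Dv\|_{L^2(T)}\min_{1\le j\le k+1}h^j\|\nabla^j\psi\|_{L^2(T)}.
\]

\item[\textbf{(P4)}] \emph{Weak second-order consistency for $k=0$.} For $\zeta\in C^2(\R^d)$ and $\phi\in H^1(\Omega)^d$, with $S$ the $2h$-neighbourhood of the support of $\phi$,
\[
\Big|\int_\Omega(\nabla_hI_h\zeta-\nabla\zeta)\cdot\phi\Big|\lesssim h^2\|\nabla^2\zeta\|_{L^\infty(S)}\|\phi\|_{W^{1,1}(\Omega)}.
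\]
For $z\in H^2(\Omega)\cap H_0^1(\Omega)$, there is $z_h\in\Xz$ such that $\|\nabla_hz_h-\nabla z\|_{L^2}\lesssim h\|\nabla^2z\|_{L^2}$ and, for all $\psi\in H^2(\Omega)^d$,
\[
|W_h(\psi,z_h)|\lesssim h^2\big(\|\nabla\psi\|_{L^2}\|\nabla^2z\|_{L^2}+\|\nabla^2\psi\|_{L^2}\|\nabla z\|_{L^2}\big).
\]
\end{enumerate}

\begin{proposition}[Properties of the two families]\label{prop:families}
Lagrange finite elements and DSGDs satisfy (P1)--(P4).
\end{proposition}
\begin{proof}See \ref{app:families}.\end{proof}

\section{Orders of convergence}\label{sec:orders}

\subsection{Main results}

\begin{theorem}[Error estimates]\label{thm:upper}
Let $p>2$ and $\eps>0$, and consider Lagrange finite elements or DSGDs. There are an integer $m$ and a constant $C$, independent of $h$ and $u$, such that, if $u\in C^m(\overline\Omega)$,
\begin{equation}\label{eq:main}
\|\nabla u-\nabla_hu_h\|_{L^p(\Omega)}\le C\|u\|_{C^m(\overline\Omega)}\times
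\begin{cases}h&\text{if }k=0,\\ h^{1+\frac1p-\eps}&\text{if }k\ge1.\end{cases}
\end{equation}
If $p\ge3$, then \eqref{eq:main} also holds with any $q\in[1,\infty)$ in place of $p$ on both sides (with $m$ and $C$ depending on $q$), and
\begin{equation}\label{eq:main.sup}
\|\Pi_h(u_h-I_hu)\|_{L^\infty(\Omega)}+h\|\nabla u-\nabla_hu_h\|_{L^\infty(\Omega)}\le C\|u\|_{C^m(\overline\Omega)}\,h^{2-\eps}.
\end{equation}
\end{theorem}
\begin{proof}See \ref{app:upper}.\end{proof}

\begin{theorem}[Order barrier]\label{thm:lower}
Assume that $p>2$ is not an even integer. For any degrees $k$ and $l$, any sequence of meshes as above, and any admissible stabilisations, there are a quadratic polynomial $u$ and a constant $c>0$ such that the DSGD solutions satisfy, along a subsequence,
\[
\|\nabla u-\nabla_hu_h\|_{L^q(\Omega)}\ge c\,h^{1+\frac1q}\qquad\forall q\in[1,\infty].
\]
\end{theorem}
\begin{proof}See \ref{app:lower}.\end{proof}

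\begin{remark}[Conforming $\Poly^1$ finite elements]
For every $p>2$ and $u\in C^\infty(\overline\Omega)$, Theorem \ref{thm:upper} gives
\[
\|u-u_h\|_{W^{1,p}(\Omega)}=O(h),
\]
which is the order of the best approximation. If $p\ge3$, it also gives $\|u-u_h\|_{L^\infty(\Omega)}=O(h^{2-\eps})$ for all $\eps>0$.
\end{remark}

\begin{remark}[Exact order of high-order DSGDs]
If $p$ is not an even integer and $k\ge1$, the supremum of the orders in $W^{1,p}$ that hold for all smooth solutions is exactly $1+1/p$. In this worst-case sense, the degree $k=1$ is already as good as any other. For $p\ge3$, the exponents in $W^{1,q}$ and in \eqref{eq:main.sup} are sharp as well.
\end{remark}

\subsection{The idea behind the upper bound}

Consider the model equation $-\Div(w\nabla e)=\Div(w\mathbf g)$, where $w>0$ is a weight, $|\mathbf g|\le\theta$, and $e=0$ on the boundary. For $t\in\R$, set $\Psi_t:=\exp(-|e-t|/\theta)$. Testing with $\int_0^e\exp(-2|s-t|/\theta)\,ds$ gives $\int w\Psi_t^2|\nabla e|^2\le\theta^2\int w\Psi_t^2$, that is,
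\[
\int w|\nabla\Psi_t|^2\le\int w\Psi_t^2.
\]
The functions $\Psi_t$ attached to distant values of $e$ have almost disjoint supports. The ratio $\|e\|_{L^\infty}/\theta$ is therefore controlled by the number of low eigenvalues of the weighted Laplacian. How small these eigenvalues are plays no role. This matters because $w=|\nabla u|^{p-2}$ need not satisfy any Poincar\'e inequality: for $p\ge3$, a hypersurface of critical points can disconnect the domain.

Three further ingredients turn this observation into a proof. After a local correction of the interpolant, the consistency error has the above form, with $|\mathbf g|$ of size about $h^2(1+|\nabla^2u|^2/|\nabla u|)$. For $p\ge3$, a Hardy inequality allows us to treat this quantity as if it were almost $h^2$. Finally, the discrete chain rule requires the error to vary by less than $\theta$ on each element. This follows from a H\"older estimate at the scale $\|e\|_{L^\infty}^{1/2}$, at which $u$ is affine up to a remainder of the size of the error.

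\section{Scope and links with other estimates}\label{sec:links}

\subsection{Comparison with known orders}

The orders $(k+1)/(p-1)$ and $2(k+1)/p$ tend to zero as $p\to\infty$, whereas those of Theorem \ref{thm:upper} never fall below $1$. For $p=4$ and $k=0,1,2$, the orders guaranteed in \cite{DDM} are $\frac13$, $\frac23$ and $1$. They now become $1$, $\frac54-\eps$ and $\frac54-\eps$. For Lagrange elements, Theorem \ref{thm:upper} improves on Chow's order for all $p>2$ if $k=0$, and for $p>2k+1$ otherwise.

Theorem \ref{thm:lower} gives a rigorous form to the saturation observed numerically in \cite{DDM} and, for HHO methods, in \cite{HM}. The barrier comes from the conformity defect, and does not apply to Lagrange elements. Methods with a separate penalty term, such as those of \cite{DD17,CT}, are not of the form \eqref{eq:scheme} and are covered by neither theorem.

\subsection{What remains open}

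In the $L^p$-estimate \eqref{eq:main}, one can take $m=4$ if $p\le3$, or if $k=0$ and $p<4$. In the other cases, $m$ is large and depends on a H\"older exponent that we do not compute. We do not identify the minimal smoothness, and we make no claim of quasi-optimality for rough solutions. We also leave open the exact order for $k\ge1$ in the case of Lagrange elements, or of DSGDs with $p$ even, and the validity of \eqref{eq:main.sup} for $2<p<3$.

\appendix

\section{Proofs of the results}\label{sec:proofs}

After checking (P1)--(P4), we establish a local regularity estimate, an equation for the error, and two properties of the weight. The main results are proved last. If $B$ is a ball, $cB$ denotes the concentric ball whose radius is multiplied by $c$.

\subsection{Properties of the two families}\label{app:families}

\begin{proof}[Proof of Proposition \ref{prop:families}]
For Lagrange elements, (P1) and (P2) are standard, and $W_h=0$. The first part of (P4) follows from an integration by parts, the $O(h^2)$ bound on $I_h\zeta-\zeta$, and the trace inequality in $W^{1,1}(\Omega)$. For the second, take the Scott--Zhang interpolant \cite{SZ}.

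For DSGDs, represent each $v_T$ and $v_F$ by its values at the Lagrange nodes of one simplex of the submesh contained in $T$ or $F$. For a polynomial of degree $0$, place the node at the centre of mass of $T$ or $F$. The nodal values control the maximum norm of the polynomial, so the right-hand side of \eqref{eq:equiv} is $\simeq|T|(Dv)^2$. As $\nabla_hv$ is piecewise polynomial on a regular partition, (P1) follows. If $\zeta$ is affine, $I_h\zeta$ has nodal values $\zeta(x_i)$. Property (P2) then follows from exactness on $\Poly^{k+1}$, Taylor's formula, and the boundedness of the projectors.

Let $\pi_T$ be the $L^2$-projector on $\Poly^k(T)^d$. The definition of $G_T$ and the orthogonality of $S_T$ give, as in \cite[Appendix A]{DDM},
\[
W_h(\psi,v)=\sum_T\Big(\int_T\nabla_hv\cdot(\psi-\pi_T\psi)+\sum_{F\in\mathcal F_T}\int_F(v_F-v_T)(\pi_T\psi-\psi)\cdot n_{TF}\Big).
\]
The approximation properties of $\pi_T$ \cite[Theorem 1.45]{DD20} yield (P3).

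Finally, $\nabla_hI_h\zeta-\nabla\zeta$ and $\Pi_hI_h\zeta-\zeta$ have zero mean on each element. Subtracting elementwise means from $\phi$ gives the first part of (P4). For the second, take $z_h=I_hz$, write
\[
W_h(\psi,z_h)=\int_\Omega\psi\cdot(\nabla_hz_h-\nabla z)+\int_\Omega(\Pi_hz_h-z)\Div\psi,
\]
and subtract elementwise means from $\psi$ and $\Div\psi$. The required first-order bounds on $\nabla_hz_h-\nabla z$ and $\Pi_hz_h-z$ are the consistency estimates of \cite{DDM}.
\end{proof}

\subsection{Local regularity of discrete solutions}

We identify a continuous function $\chi$ with the vector $(\chi(x_i))_i$, multiply vectors nodewise, and set $\|v\|_\infty:=\max_i|v_i|$. Split each $T$ into parts of equal measure indexed by $\mathcal N_T$. For $v\in\Xz$, let $\bar v$ be the function equal to $v_i$ on the $i$th part. We extend $\bar v$ and $Dv$ by zero outside $\Omega$.

\begin{lemma}[Lifting]\label{lem:lift}
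For $v\in\Xz$, there is $Jv\in C_c^\infty(\R^d)$, vanishing at distance $\ge h$ from $\Omega$, such that
\[
|\nabla Jv(x)|+h^{-1}|Jv(x)-\bar v(x)|\lesssim\fint_{B(x,2h)}Dv\qquad\text{for a.e. }x\in\R^d.
\]
\end{lemma}
\begin{proof}
Let $v^0$ be equal on each element to one of its nodal values, and to $0$ outside $\Omega$. Then $|v^0-\bar v|\le hDv$ and, by (P1), the total variation of $v^0$ in $B(x,h)$ is $\lesssim\int_{B(x,2h)}Dv$. Let $Jv$ be the mollification of $v^0$ at scale $h$. The bound on $\nabla Jv$ follows. The function $v^0$ equals $v^0(x)$ on a fixed fraction of $B(x,h)$: the element containing $x$ or, if $x\notin\Omega$, a half ball. The Poincar\'e inequality in $BV$ therefore bounds $Jv(x)-v^0(x)$.
\end{proof}

Let $B$ be a ball of radius $s\ge h$, and $\bar v_B$ the mean of $\bar v$ on $B$. Lemma \ref{lem:lift} gives
\begin{equation}\label{eq:poincare}
\|\bar v-\bar v_B\|_{L^j(B)}\lesssim s\|Dv\|_{L^j(3B)},\qquad j=1,2.
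\end{equation}
If $\frac12B\not\subset\Omega$, then $\bar v$ vanishes on a fixed fraction of $B$ by convexity, so that
\begin{equation}\label{eq:poincare0}
\|\bar v\|_{L^j(B)}\lesssim\|\bar v-\bar v_B\|_{L^j(B)}.
\end{equation}

Let $\mathcal Y$ be the set of non-zero functions $\varphi(t)=c_1t^2+c_2t^p$ with $c_1,c_2\ge0$. All constants below are uniform over $\mathcal Y$.

\begin{definition}[Local solutions]
Let $\varphi\in\mathcal Y$, $b\ge0$, and let $B$ be a ball of radius $\ge h$. A vector $y\in\Xz$ is a \emph{$(\varphi,b)$-solution in $B$} if there is $\tau\in L^\infty(\Omega)^d$ such that $\int_\Omega\tau\cdot\nabla_hv=0$ for all $v\in\Xz$ vanishing at the nodes outside $B$ and, on every element $T\subset2B$,
\begin{equation}\label{eq:structure}
|\tau|\le\Lambda\varphi'(Dy+b),\qquad\fint_T\tau\cdot\nabla_hy\ge\Lambda^{-1}\varphi(Dy)-\Lambda\varphi(b).
\end{equation}
Here $\Lambda\ge1$ is a fixed constant, on which hidden constants may depend.
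\end{definition}

We will use De Giorgi's estimate in the following form, in which $B_r:=B(0,r)$.

\begin{theorem}[De Giorgi estimate with Orlicz growth]\label{thm:DG}
Let $\varphi\in\mathcal Y$ with $\varphi(1)=1$, and let $K$ be open and convex. Let $z\in W^{1,1}(B_{1/2})$ vanish a.e.\ outside $K$, with $\int_{B_{1/2}}\varphi(|\nabla z|)\le\Lambda'$. Assume that a field $\tau$ satisfies $\Div\tau=0$ in $K\cap B_{1/2}$ and
\[
|\tau|\le\Lambda'\varphi'(|\nabla z|),\qquad\varphi(|\nabla z|)\le\Lambda'\,\tau\cdot\nabla z.
\]
Then $\fint_{B_r}\varphi(|\nabla z|)\le C\varphi(r^{2\alpha-1})$ for $r\le\frac18$, where $\alpha\in(0,\frac12)$ and $C$ depend only on $d$, $p$ and $\Lambda'$.
\end{theorem}

This is a standard consequence of the local maximum principle and the weak Harnack inequality of Lieberman \cite{Lieberman}, whose constants are uniform because $1\le t\varphi''(t)/\varphi'(t)\le p-1$. One applies them to $z$ inside $K$, and to the subsolutions $z_\pm$ on balls centred on $\partial K$, on half of which $z$ vanishes. This bounds the $C^{0,2\alpha}$-seminorm of $z$ on $B_{1/4}$, and the Caccioppoli inequality gives the stated form.

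\begin{lemma}[Caccioppoli and Morrey estimates]\label{lem:reg}
Let $y$ be a $(\varphi,b)$-solution in $B=B(x,R)$, and set $\mathcal E(r):=\varphi^{-1}\big(\fint_{B(x,r)}\varphi(Dy)\big)$.
\begin{enumerate}
\item[(i)] For $c=0$, and for any $c\in\R$ if $B\subset\Omega$,
\[
\fint_{\frac12B}\varphi(Dy)\lesssim\fint_{2B}\varphi\Big(\frac{|\bar y-c|}R\Big)+\varphi(b).
\]
\item[(ii)] There is $\alpha\in(0,\frac12)$, with the same dependencies as the hidden constants, such that
\[
\mathcal E(r)\lesssim(R/r)^{1-\alpha}\big(\mathcal E(R)+b\big)\qquad\text{for }h\le r\le R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $Y:=y-c$ and $Y_T:=\max_{\mathcal N_T}|Y_i|$, so that $\varphi(Y_T/R)\lesssim\fint_T\varphi(|\bar y-c|/R)$. If $R\le8h$, it suffices to use $Dy\le2Y_T/h$. Otherwise, take a cut-off function $\chi$ supported in $B$ and equal to $1$ on $\frac34B$, and let $\chi_T:=\max_{\mathcal N_T}\chi_i$. On $T$ we have $D(\chi^pY-\chi_T^pY)\lesssim\chi_T^{p-1}Y_T/R$. Testing with $\chi^pY$ thus gives
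\[
\sum_{T\subset2B}|T|\chi_T^p\varphi(Dy)\lesssim\sum_{T\subset2B}|T|\Big(\chi_T^{p-1}\varphi'(Dy+b)\frac{Y_T}R+\varphi(b)\Big).
\]
We conclude by Young's inequality in the form $\chi_T^{p-1}\varphi'(t)t'\le\delta\chi_T^p\varphi(t)+C_\delta\varphi(t')$, which holds for each of the two powers in $\varphi$.

(ii) It suffices to find $\kappa\in(0,\frac1{16})$ and $M\ge1$ such that
\begin{equation}\label{eq:onestep}
Mh\le s\le R,\quad t>0,\quad t\ge\max(\mathcal E(s),Mb)\quad\Longrightarrow\quad\mathcal E(\kappa s)\le\kappa^{\alpha-1}t.
\end{equation}
The estimate then follows by iteration, since $\mathcal E(r)\lesssim\mathcal E(r')$ when $r\le r'\lesssim r$. We choose $\alpha$ and $\kappa$ below, and suppose that \eqref{eq:onestep} fails for $M=n$, for every $n$.

\emph{Rescaling and compactness.} We rescale so that $x=0$, $s=t=1$, and $\varphi_n(r)=(1-\delta_n)r^2+\delta_nr^p$ with $\delta_n\in[0,1]$. This gives convex domains $\Omega_n$, sizes $h_n\to0$, numbers $b_n\to0$, and pairs $(y_n,\tau_n)$, with $\tau_n$ extended by zero, such that
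\begin{equation}\label{eq:contra}
\fint_{B_1}\varphi_n(Dy_n)\le1,\qquad\fint_{B_\kappa}\varphi_n(Dy_n)>\varphi_n(\kappa^{\alpha-1}).
\end{equation}
Along a subsequence, $\delta_n\to\delta$, $\varphi_n\to\varphi$, and $\overline{\Omega_n\cap B_1}$ converges in the Hausdorff distance to a convex set with interior $K$. By convexity, every compact subset of $K$ lies in $\Omega_n$ for large $n$. We may assume that either $B_{1/2}\subset\Omega_n$ for all $n$, or for none. In the first case let $c_n$ be the mean of $Jy_n$ on $B_{1/2}$, and in the second let $c_n=0$.

Set $p_*:=p$ if $\delta>0$, and $p_*:=2$ if $\delta=0$. By Lemma \ref{lem:lift} and the Poincar\'e inequality, $z_n:=Jy_n-c_n$ is bounded in $H^1(B_{3/4})$, and $\delta_n^{1/p}z_n$ is bounded in $W^{1,p}(B_{3/4})$. Hence, along a subsequence, $z_n$ and $\bar y_n-c_n$ converge in $L^{p_*}(B_{3/4})$ to some $z\in W^{1,p_*}(B_{3/4})$, which vanishes a.e.\ in $B_{1/2}\setminus K$. If $\delta=0$, the same compactness shows that $\delta_n^{1/p}(\bar y_n-c_n)\to0$ in $L^p(B_{3/4})$.

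By \eqref{eq:structure}, $\tau_n$ is the sum of a field bounded in $L^2(B_1)$ and of a field of norm $\lesssim\delta_n^{1/p}$ in $L^{p'}(B_1)$. We may thus assume that $\tau_n$ converges weakly to some $\tau\in L^{p_*'}(B_1)^d$, and then $(\bar y_n-c_n)\tau_n\to z\tau$ in the sense of distributions on $B_{3/4}$.

\emph{The limit equation.} For smooth $\zeta$, (P1) and (P2) give $\nabla_h\zeta=\nabla\zeta+O(h_n)$. Hence $\Div\tau=0$ in $K\cap B_{1/2}$. Now let $0\le\zeta\in C_c^\infty(B_{1/2})$. On an element $T$, with $x_T$ any of its points, the same properties give
\[
\nabla_h\big(\zeta(y_n-c_n)\big)=\zeta(x_T)\nabla_hy_n+(\bar y_n-c_n)\nabla\zeta+O\big(h_n(|\bar y_n-c_n|+Dy_n)\big).
\]
Testing with $\zeta(y_n-c_n)$ and using \eqref{eq:structure}, we obtain
\begin{equation}\label{eq:divcurl}
\limsup_{n\to\infty}\int\zeta\,\varphi_n(Dy_n)\lesssim-\int z\,\tau\cdot\nabla\zeta=\int\zeta\,\tau\cdot\nabla z,
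\end{equation}
where the equality holds because $\zeta z\in W_0^{1,p_*}(K\cap B_{1/2})$.

By Lemma \ref{lem:lift} and weak lower semicontinuity, \eqref{eq:divcurl} implies $\varphi(|\nabla z|)\lesssim\tau\cdot\nabla z$ a.e. For all $r\ge0$, we also have $r|\tau_n|\lesssim\varphi_n(Dy_n+b_n)+\varphi_n(r)$. Passing to the limit gives $r|\tau|\le C|\tau||\nabla z|+C\varphi(r)$ a.e., for all $r\ge0$. Letting $r\downarrow2C|\nabla z|$, we get $|\tau|\lesssim\varphi'(|\nabla z|)$.

\emph{Conclusion.} Theorem \ref{thm:DG} applies, with a constant $\Lambda'$ that depends neither on $\kappa$ nor on the sequence. Let $\alpha$ be the exponent that it provides. By \eqref{eq:divcurl},
\[
\limsup_{n\to\infty}\fint_{B_\kappa}\varphi_n(Dy_n)\lesssim\fint_{B_{2\kappa}}\varphi(|\nabla z|)\lesssim\varphi(\kappa^{2\alpha-1})\le\kappa^{2\alpha}\varphi(\kappa^{\alpha-1}).
\]
For $\kappa$ small enough, this contradicts \eqref{eq:contra}.
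\end{proof}

\subsection{The error equation}\label{app:error}

Fix a cube $Q$ containing the $1$-neighbourhood of $\Omega$, and an integer $m\ge4$. Extend $u$ to a $C^m$ function on $\R^d$ supported in the interior of $Q$. Since the scheme is homogeneous, we may assume that all the derivatives of $u$ up to order $m$ are bounded by $1$. \emph{The constants in this subsection do not depend on $m$.} Set
\begin{gather*}
V:=(\nabla u,\,h\nabla^2u,\,h^2),\qquad\omega:=|V|,\qquad w:=\omega^{p-2},\\
\mu:=|\nabla^2u|+\omega^{1/2},\qquad\lambda:=\frac\omega\mu,\qquad g:=\frac{h^2\mu}\lambda\log\Big(2+\frac\lambda h\Big).
\end{gather*}
Thus $\omega$ is a regularisation of $|\nabla u|$, and $\lambda$ is the distance over which it varies. The function $g$ will measure the consistency error. The definitions give
\begin{equation}\label{eq:scales}
\begin{gathered}
h^2\le\omega\le|\nabla u|+h\mu,\qquad\frac h2\le\lambda\le\mu\lesssim1,\qquad|\nabla V|\lesssim|\nabla^2u|+h\le\mu,\\
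h^2\lesssim g\lesssim h\mu\le2\omega,\qquad g\lesssim h^2|\log h|\,\mu^2/\omega.
\end{gathered}
\end{equation}
In particular, $|\nabla u|\ge\omega/2$ where $\lambda\ge2h$, and $g\simeq h\mu\simeq\omega$ where $\lambda\lesssim h$.

On $B(x,c\lambda(x))$ with $c\le1$, the Hessian $\nabla^2u$ varies by $O(c\mu(x))$, and hence $V$ varies by $O(c\omega(x))$. For small $c$, each of $\omega$, $\mu$, $\lambda$, $w$ and $g$ is therefore comparable on this ball to its value at $x$. Since $\lambda\ge h/2$, the same holds on $B(x,Ch)$ for any fixed $C$. We use these facts without further mention.

Let $A:=\sigma'(\nabla u)$ be the Jacobian matrix of $\sigma$ at $\nabla u$. Let $\rho:=\nabla_hI_hu-\nabla u$, so that $|\rho|\lesssim h\mu$. The linearised consistency error is
\[
\mathcal L(v):=\int_\Omega A\rho\cdot\nabla_hv+W_h(\sigma(\nabla u),v).
\]

\begin{lemma}[Correction of the interpolant]\label{lem:corrector}
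There is $y\in\Xz$, equal to zero if $k\ge1$, such that $Dy\lesssim h\mu$, $\|y\|_\infty\lesssim h^2|\log h|$, and
\[
\Big|\int_\Omega A\nabla_hy\cdot\nabla_hv+\mathcal L(v)\Big|\lesssim\int_\Omega wg\,Dv\qquad\forall v\in\Xz.
\]
\end{lemma}

\begin{proof}
We have $|A|\lesssim w$ and $|\nabla(\sigma(\nabla u))|\lesssim w\mu$ everywhere. Where $\lambda\ge2h$, we also have $|\nabla A|\lesssim w/\lambda$ and $|\nabla^2(\sigma(\nabla u))|\lesssim w\mu/\lambda$.

If $k\ge1$, then $|\rho|\lesssim h^2\lesssim g$. The result follows from (P3), with $j=2$ on the elements where $\lambda\ge2h$ and $j=1$ on the others. From now on, $k=0$.

In Steps (i)--(iii) we fix a ball $B=B(x_0,r)$ with $r=c_0\lambda(x_0)\ge10h$. The small constant $c_0$ is such that the scales are comparable on $50B$, and that $|\nabla u|\simeq\omega$ there. We write $w_0$, $\mu_0$, $g_0$ for the values at $x_0$. Let $\mathbf A$ be the composition of $A/w_0$ with the projection on $\overline{5B}$. This matrix field is symmetric and uniformly elliptic, with $|\nabla\mathbf A|\lesssim1/r$ and $|\mathbf A-\mathbf A(x_0)|\lesssim c_0$. Set $a(y,v):=\int_\Omega\mathbf A\nabla_hy\cdot\nabla_hv$.

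Let $B'$ be a ball of radius $s\in[h,20r]$. A \emph{load on $B'$} is a linear form
\[
\mathcal K(v)=\int_\Omega\mathbf B\rho\cdot\nabla_hv+W_h(\psi,v),\qquad|\mathbf B|+s|\nabla\mathbf B|\lesssim1,\quad|\nabla\psi|+s|\nabla^2\psi|\lesssim\mu_0,
\]
with $\mathbf B$ supported in $B\cap B'$ and $\psi$ supported in $B'$. Its \emph{response} is the vector $y'\in\Xz$ such that $a(y',v)=-\mathcal K(v)$ for all $v\in\Xz$. We set $\Osc(v;B'):=(\fint_{B'}|\bar v-\bar v_{B'}|^2)^{1/2}$.

(i) \emph{Duality.} We claim that the response to a load on $B'$ satisfies
\begin{equation}\label{eq:response}
\Osc(y';B')\lesssim h^2\mu_0.
\end{equation}
First, (P1) and (P3) give $\|Dy'\|_{L^2}\lesssim h\mu_0s^{d/2}$. Let $\xi$ be supported in $B'$, with zero mean and unit $L^2$-norm, and let $z\in H_0^1(\Omega)$ solve $-\Div(\mathbf A\nabla z)=\xi$. The Poincar\'e inequality on $B'$, applied to $z$ extended by zero, gives $\|\nabla z\|_{L^2}\lesssim s$. As $\Omega$ is convex, $z\in H^2(\Omega)$ and $\|\nabla^2z\|_{L^2}\lesssim\|\mathbf A(x_0):\nabla^2z\|_{L^2}$; see \cite[Chapter 3]{Grisvard}. Hence
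\[
\|\nabla^2z\|_{L^2}\lesssim1+s/r+c_0\|\nabla^2z\|_{L^2}.
\]
We fix $c_0$ so small that $\|\nabla^2z\|_{L^2}\lesssim1$. Then $\|\nabla(\mathbf A\nabla z)\|_{L^2}\lesssim1$ and, with $z_h$ given by (P4),
\[
\int_\Omega\xi\,\Pi_hy'=\int_\Omega\mathbf A\nabla z\cdot\nabla_hy'-W_h(\mathbf A\nabla z,y')=-\mathcal K(z_h)+O\big(h\|Dy'\|_{L^2}\big).
\]
By (P4), each of the three terms in
\[
\mathcal K(z_h)=\int_\Omega\mathbf B\rho\cdot(\nabla_hz_h-\nabla z)+\int_\Omega\rho\cdot\mathbf B^\top\nabla z+W_h(\psi,z_h)
\]
is $O(h^2\mu_0s^{d/2})$. Since $|\bar y'-\Pi_hy'|\lesssim hDy'$, taking the supremum over $\xi$ proves \eqref{eq:response}.

(ii) \emph{Pointwise bounds.} Let $\mathcal K$ be a load on $B$, with data $(\mathbf B,\psi)$ and response $y_B$. Fix $x\in10B$. Since $\mathcal K$ is also a load on $B(x,20r)$, we have $\Osc(y_B;B(x,20r))\lesssim h^2\mu_0$.

For $8h\le s\le20r$, take a cut-off function $\chi$ supported in $B(x,s)$ and equal to $1$ on $B(x,s/2)$. The data $(\chi\mathbf B,\chi(\psi-\psi(x)))$ define a load on $B(x,s)$, with response $y'$. By (P3), the two loads agree on vectors that vanish outside $B(x,s/4)$. Thus $y'':=y_B-y'$ is a $(t^2,0)$-solution in that ball. Lemma \ref{lem:reg}, \eqref{eq:poincare} and \eqref{eq:poincare0} give
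\[
\Osc(y'';B(x,\kappa s))\lesssim\kappa^\alpha\Osc(y'';B(x,s))\qquad\text{for }h/s\le\kappa\le1/24.
\]
Combined with \eqref{eq:response}, this yields
\[
\Osc(y_B;B(x,\kappa s))\le C\kappa^\alpha\Osc(y_B;B(x,s))+C\kappa^{-d/2}h^2\mu_0.
\]
Fixing $\kappa$ with $C\kappa^\alpha\le\frac12$ and iterating, we get $\Osc(y_B;B(x,s))\lesssim h^2\mu_0$ for all $s\in[h,20r]$. We use this with $s=h$, and then sum the differences of the means over dyadic radii, to obtain
\begin{equation}\label{eq:pointwise}
Dy_B\lesssim h\mu_0,\qquad|\bar y_B-(\bar y_B)_{10B}|\lesssim h^2\mu_0\log(2+r/h)\lesssim rg_0\qquad\text{a.e.\ on }10B.
\end{equation}

(iii) \emph{Truncation.} Let $v\in\Xz$. If $5B\subset\Omega$, set $Y:=y_B-(\bar y_B)_{10B}$ and $Z:=v-\bar v_{10B}$. Otherwise, set $Y:=y_B$ and $Z:=v$. In both cases, \eqref{eq:poincare}, \eqref{eq:poincare0} and \eqref{eq:pointwise} give
\[
\max_{x_i\in4B}|Y_i|\lesssim rg_0,\qquad h^d\sum_{x_i\in4B}|Z_i|\lesssim r\int_{30B}Dv.
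\]
Let $\chi$ now be a cut-off function supported in $3B$ and equal to $1$ on $2B$. Then $\chi Y$ and $\chi Z$ belong to $\Xz$. Moreover $a(Y,\chi Z)=-\mathcal K(\chi Z)=-\mathcal K(v)$, because $D(\chi Z-v)=0$ on the elements that meet $B$.

Let $(a_{ij})$ be the matrix of $a$ on $X_h$. It is symmetric and its rows sum to zero. Its entries are $O(h^{d-2})$, and vanish unless $i$ and $j$ are nodes of a common element. By (P3), $\int_\Omega\nabla_hv'=0$ for all $v'\in\Xz$. Freezing $\mathbf A$ at $x_i$, expanding $\chi$ to first order and using (P2), we deduce that $|\sum_ja_{ij}\chi_j|\lesssim h^dr^{-2}$ whenever $i$ is not a boundary node. Now
\[
a(\chi Y,Z)-a(Y,\chi Z)=\sum_iY_i\Big(\sum_ja_{ij}(\chi_i-\chi_j)(Z_j-Z_i)-Z_i\sum_ja_{ij}\chi_j\Big).
\]
Only nodes in $4B$ contribute, and $Y$ vanishes at the boundary nodes among them. Hence $\hat y_B:=\chi Y$ satisfies
\begin{equation}\label{eq:truncated}
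|a(\hat y_B,v)+\mathcal K(v)|\lesssim g_0\int_{30B}Dv,\qquad D\hat y_B\lesssim h\mu_0\mathbf 1_{4B},\qquad\|\hat y_B\|_\infty\lesssim h^2|\log h|.
\end{equation}
Note also that $w_0\,a(\hat y_B,v)=\int_\Omega A\nabla_h\hat y_B\cdot\nabla_hv$.

(iv) \emph{Summation.} As $\lambda$ varies slowly, the set $\{x\in\overline\Omega:c_0\lambda(x)\ge10h\}$ has a partition of unity $(\chi_j)_{j\ge1}$ subordinate to balls $B_j$ of the above type, such that the balls $30B_j$ have bounded overlap and $|\nabla^n\chi_j|\lesssim\lambda^{-n}$ for $n\le2$; see \cite[Section 1.4]{Hormander}. Let $\chi_0:=1-\sum_{j\ge1}\chi_j$. Then $\mathcal L=\sum_{j\ge0}\mathcal L_j$, where
\[
\mathcal L_j(v):=\int_\Omega\chi_jA\rho\cdot\nabla_hv+W_h(\chi_j\sigma(\nabla u),v).
\]
On the elements where $\chi_0$ does not vanish identically, $\lambda\lesssim h$ and $g\simeq h\mu$. Thus (P3) gives $|\mathcal L_0(v)|\lesssim\int_\Omega wg\,Dv$. For $j\ge1$, the form $\mathcal L_j$, divided by the value of $w$ at the centre of $B_j$, is a load on $B_j$. We take $y:=\sum_{j\ge1}\hat y_{B_j}$ and sum the estimates \eqref{eq:truncated}.
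\end{proof}

For $a\ge0$, let $\varphi_a(t):=a^{p-2}t^2+t^p$. This is the density of the quasi-norm of \cite{BL}.

\begin{proposition}[Error equation]\label{prop:error}
Let $y$ be given by Lemma \ref{lem:corrector}, and set $e:=u_h-I_hu-y\in\Xz$. There is $\tau\in L^\infty(\Omega)^d$ such that $\int_\Omega\tau\cdot\nabla_hv=0$ for all $v\in\Xz$ and, at almost every point of every element $T$,
\begin{equation}\label{eq:error}
|\tau|\le C\varphi_\omega'(De+g),\qquad\fint_T\tau\cdot\nabla_he\ge C^{-1}\varphi_\omega(De)-C\varphi_\omega(g).
\end{equation}
Moreover, $\varphi_\omega(g)\simeq wg^2$.
\end{proposition}

\begin{proof}
Let $\hat u:=I_hu+y$. Then $|\nabla_h\hat u-\nabla u|\le C_1h\mu=C_1\omega h/\lambda$. Call an element \emph{regular} if $\lambda\ge4(C_1+1)h$ on it. On a regular element, all the points of the segment $[\nabla u,\nabla_h\hat u]$ have modulus $\simeq\omega$. On the other elements, $g\simeq\omega$. Using Taylor's formula in the first case, and bounding each term separately in the second, we get
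\[
|\sigma(\nabla_h\hat u)-\sigma(\nabla u)-A(\nabla_h\hat u-\nabla u)|\lesssim wg.
\]
The residual of $\hat u$ is
\[
\mathcal R(v):=\int_\Omega\sigma(\nabla_h\hat u)\cdot\nabla_hv-\int_\Omega f\Pi_hv=\int_\Omega\big(\sigma(\nabla_h\hat u)-\sigma(\nabla u)\big)\cdot\nabla_hv+W_h(\sigma(\nabla u),v).
\]
By Lemma \ref{lem:corrector} and (P1), $|\mathcal R(v)|\lesssim\int_\Omega wg|\nabla_hv|$. The Hahn--Banach theorem provides a field $\mathbf G$ with $|\mathbf G|\lesssim wg$ and $\mathcal R(v)=\int_\Omega\mathbf G\cdot\nabla_hv$. Set
\[
\tau:=\sigma(\nabla_hu_h)-\sigma(\nabla_h\hat u)+\mathbf G.
\]
The equation for $\tau$ follows from \eqref{eq:scheme}, and the upper bound from $|\nabla_h\hat u|\lesssim\omega$.

We have $(\sigma(\xi+\xi')-\sigma(\xi))\cdot\xi'\gtrsim\varphi_{|\xi|}(|\xi'|)$. By (P1), the mean of $(\tau-\mathbf G)\cdot\nabla_he$ is thus $\gtrsim\varphi_\omega(De)$ on regular elements. On the others it is $\gtrsim(De)^p$, and there
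\[
\varphi_\omega(De)\lesssim(De)^p+\omega^p\lesssim(De)^p+\varphi_\omega(g).
\]
Young's inequality applied to $\mathbf G\cdot\nabla_he$ completes the proof of \eqref{eq:error}. The last statement follows from $g\lesssim\omega$.
\end{proof}

\subsection{Properties of the weight}

Fix $\nu\in[0,2)$ such that $p+\nu>3$, and set
\[
\theta_0:=h^{2-\nu/2}|\log h|.
\]
From now on, hidden constants may also depend on $\nu$ and $m$.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
For every Lipschitz function $\Psi$ on $Q$,
\[
\int_Qwg^2\Psi^2\lesssim\theta_0^2\int_Qw\big(|\nabla\Psi|^2+\Psi^2\big).
\]
\end{lemma}

\begin{proof}
Let $\gamma:=p-2+\nu>1$, and denote by a prime one of the partial derivatives. Then
\[
(\omega^{\gamma-2}V)'\cdot V'=\omega^{\gamma-2}|V'|^2+(\gamma-2)\omega^{\gamma-4}(V\cdot V')^2\ge\min(1,\gamma-1)\,\omega^{\gamma-2}|V'|^2.
\]
Multiply by $|V'|^{2-\nu}\Psi^2$ and integrate by parts. Since $V'=0$ near $\partial Q$ and $|V''|\lesssim1$, we get
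\[
\mathcal I:=\int_Q\omega^{\gamma-2}|V'|^{4-\nu}\Psi^2\lesssim\int_Q\omega^{\gamma-1}|V'|^{2-\nu}\Psi^2+\int_Q\omega^{\gamma-1}|V'|^{3-\nu}|\Psi||\Psi'|.
\]
In the first integral on the right, the region $\{|V'|^2\ge M\omega\}$ contributes at most $\mathcal I/M$. Elsewhere, the integrand is at most $M^{1-\nu/2}\omega^{\nu/2}w\Psi^2$. The second integral is at most $\mathcal I^{1/2}(\int_Q\omega^\gamma|V'|^{2-\nu}|\Psi'|^2)^{1/2}$, and $\omega^\gamma|V'|^{2-\nu}\lesssim w$. Taking $M$ large, we obtain $\mathcal I\lesssim\int_Qw(|\Psi'|^2+\Psi^2)$.

By \eqref{eq:scales}, $|V'|\lesssim\omega/h$, and therefore
\[
\frac{wg^2}{h^4|\log h|^2}\lesssim w+\sum_{j=1}^d\omega^{p-4}|\partial_jV|^4\lesssim w+h^{-\nu}\sum_{j=1}^d\omega^{\gamma-2}|\partial_jV|^{4-\nu}.
\]
Multiplying by $\Psi^2$ and integrating concludes the proof.
\end{proof}

Split $Q$ into congruent cubes $Q'$ of side $H\simeq h^{2/(m-1)}$. For each of them, let $\tilde V$ be defined like $V$, with $u$ replaced by its Taylor polynomial of degree $m-1$ at the centre of $Q'$. On any fixed dilate of $Q'$,
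\[
|V-\tilde V|\lesssim H^{m-1}+hH^{m-2}\lesssim h^2\le\min(|V|,|\tilde V|).
\]
On such a dilate we thus have
\begin{equation}\label{eq:P}
\omega^2\simeq P:=|\tilde V|^2,\qquad\text{where $P$ is a polynomial of degree $\le2m$ and }P\ge h^4.
\end{equation}

We use the following result of Kurdyka and Parusi\'nski \cite[Proposition 1.4]{KP}. Let a bounded set $S\subset\R^n$, $n\ge2$, range over a fixed semialgebraic family. Then, up to a null set, $S$ is the disjoint union of boundedly many open sets, each of which has, in suitable orthonormal coordinates, the form
\begin{equation}\label{eq:cell}
\{(x',x_n):x'\in S',\ \xi_1(x')<x_n<\xi_2(x')\}.
\end{equation}
Here $S'$ is open, and $\xi_1<\xi_2$ are $C^1$ functions whose gradients are bounded by a constant depending only on $n$. The sets $S'$ and the functions $\xi_i$ again range over fixed semialgebraic families.

\begin{lemma}[Poincar\'e cells]\label{lem:cells}
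Let $L:=d+2p$. There are $O(H^{-d}|\log h|^d)$ disjoint open sets $\mathcal C\subset Q$ that cover $Q$ up to a set of measure $O(h^L)$, and such that, for all Lipschitz functions $\Psi$,
\[
\sup_{\mathcal C}w\lesssim\inf_{\mathcal C}w,\qquad\int_{\mathcal C}\Big|\Psi-\fint_{\mathcal C}\Psi\Big|^2\lesssim H^2\int_{\mathcal C}|\nabla\Psi|^2.
\]
\end{lemma}

\begin{proof}
Let $S$ range over a fixed semialgebraic family of subsets of the unit ball of $\R^n$, and let $0<\delta\le\frac12$. We claim that, up to a set of measure $O(\delta)$, $S$ is a disjoint union of $O(|\log\delta|^{n-1})$ open sets on which the Poincar\'e--Wirtinger inequality holds with a uniform constant.

For $n=1$, $S$ consists of boundedly many intervals and points. For $n\ge2$, it suffices to consider a set of the form \eqref{eq:cell}. Discard the part where $\xi_2-\xi_1<\delta$. The rest lies above the $O(|\log\delta|)$ sets
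\[
S_r':=\{x'\in S':r\le\xi_2-\xi_1<2r\},\qquad r=\delta,2\delta,4\delta,\dots
\]
With $r$ as an additional parameter, these belong to a fixed semialgebraic family, so the induction hypothesis applies to them. The total measure discarded is $O(\delta+\sum_rr\delta)=O(\delta)$.

Let $\mathcal C'\subset S_r'$ be one of the resulting sets. The map
\[
(x',t)\mapsto\big(x',\,\xi_1(x')+t(\xi_2-\xi_1)(x')\big)
\]
is a diffeomorphism from $\mathcal C'\times(0,1)$ onto the part of \eqref{eq:cell} above $\mathcal C'$. Its differential is bounded and its Jacobian lies in $[r,2r]$. The Poincar\'e--Wirtinger inequality holds on the product $\mathcal C'\times(0,1)$, and a change of variables transfers it to the image with a constant independent of $r$. This proves the claim.

To conclude, rescale each cube $Q'$ and apply the claim, with $\delta=h^{L+1}$, to the $O(|\log h|)$ non-empty sets $Q'\cap\{2^j\le P<2^{j+1}\}$.
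\end{proof}

\subsection{Main results}

\subsubsection{Error estimates}\label{app:upper}

\begin{proposition}[Counting the levels of the error]\label{prop:levels}
Let $N:=H^{-d}|\log h|^{d+1}$. For $h$ small enough, independently of $u$,
\[
\|e\|_\infty\lesssim N\big(\theta_0+h\|De\|_{L^\infty}\big).
\]
\end{proposition}

\begin{proof}
Let $\theta:=C_0(\theta_0+h\|De\|_{L^\infty})$, with $C_0$ a large constant. Fix a value $t$ taken by $Je$ on $Q$, and set
\[
E(s):=\exp(-|s-t|/\theta),\qquad\Psi:=E(Je).
\]
By Lemma \ref{lem:lift}, $h|\nabla Je|+|Je-\bar e|\lesssim\theta$. Hence $\Psi$ varies by a bounded factor on balls of radius $3h$. On an element $T$, it is comparable to $E_T:=E(e_i)$, where $i$ is any fixed node of $T$.

(i) \emph{The Rayleigh quotient of $\Psi$.} Define $v\in\Xz$ by $v_i:=\int_0^{e_i}E(s)^2\,ds$. For $i,j\in\mathcal N_T$, we have $|e_i-e_j|\le\theta/C_0$, so that
\[
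v_i-v_j=E_T^2(e_i-e_j)\big(1+O(C_0^{-1})\big).
\]
Thus $D(v-E_T^2e)\lesssim C_0^{-1}E_T^2De$ on $T$. Testing the error equation with $v$ gives
\[
\int_\Omega\Psi^2\varphi_\omega(De)\lesssim\int_\Omega\Psi^2\varphi_\omega(g)+C_0^{-1}\int_\Omega\Psi^2\varphi_\omega'(De+g)\,De.
\]
For $C_0$ large, the last term can be absorbed, and $\int_\Omega w\Psi^2(De)^2\lesssim\int_\Omega wg^2\Psi^2$. Since $|\nabla\Psi|\le\Psi|\nabla Je|/\theta$, Lemmas \ref{lem:lift} and \ref{lem:hardy} yield
\[
\int_Qw|\nabla\Psi|^2\lesssim\theta^{-2}\int_Qwg^2\Psi^2\lesssim C_0^{-2}\int_Qw\big(|\nabla\Psi|^2+\Psi^2\big).
\]
Increasing $C_0$ if necessary, we conclude that $\int_Qw|\nabla\Psi|^2\le\int_Qw\Psi^2$.

(ii) \emph{A cell attached to $t$.} Since $\Psi$ takes the value $1$ and $\omega\ge h^2$, we have $\int_Qw\Psi^2\gtrsim h^{d+2(p-2)}=h^{L-4}$. Let $\hat\Psi:=(\Psi-h^L)_+$. As $\Psi\le1$ and $w\lesssim1$, the sum $\sum_{\mathcal C}\int_{\mathcal C}w\hat\Psi^2$ over the cells of Lemma \ref{lem:cells} differs from $\int_Qw\Psi^2$ by $O(h^L)$. For small $h$, this sum is therefore positive, and
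\[
\sum_{\mathcal C}\int_{\mathcal C}w|\nabla\hat\Psi|^2\le2\sum_{\mathcal C}\int_{\mathcal C}w\hat\Psi^2.
\]
Hence there is a cell $\mathcal C$ on which $\hat\Psi\not\equiv0$ and $\int_{\mathcal C}|\nabla\hat\Psi|^2\lesssim\int_{\mathcal C}\hat\Psi^2$. Since $H\to0$, the Poincar\'e--Wirtinger inequality gives, for small $h$,
\[
\int_{\mathcal C}\Big|\hat\Psi-\fint_{\mathcal C}\hat\Psi\Big|^2<\frac12\int_{\mathcal C}\hat\Psi^2.
\]
By the Cauchy--Schwarz inequality, $\hat\Psi$ must then be positive on more than half of $\mathcal C$. In other words,
\[
|Je-t|<L\theta|\log h|\quad\text{on more than half of }\mathcal C.
\]

(iii) \emph{Counting.} Two values of $t$ at distance $\ge2L\theta|\log h|$ cannot be attached to the same cell. The range of $Je$ on $Q$ is an interval containing $0$, and its length is therefore $O(N\theta)$. Since $|Je-\bar e|\lesssim\theta$, the result follows.
\end{proof}

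\begin{proof}[Proof of Theorem \ref{thm:upper}]
We keep the normalisation of \ref{app:error}. By (P2) and Lemma \ref{lem:corrector},
\begin{equation}\label{eq:split}
|\nabla u-\nabla_hu_h|\lesssim h^{\min(k+1,2)}+De,\qquad|\Pi_h(u_h-I_hu)|\lesssim h^2|\log h|+\|e\|_\infty.
\end{equation}
It remains to estimate $e$. We may assume that $\eps$ is small.

(i) \emph{Energy estimate.} Testing the error equation with $e$, and using Lemma \ref{lem:hardy} with $\Psi=1$, we get
\begin{equation}\label{eq:energy}
\int_\Omega(De)^p\lesssim\int_\Omega wg^2\lesssim h^{4-\nu}|\log h|^2.
\end{equation}
If $p\le3$, the choice $\nu=3-p+\eps$ gives $\|De\|_{L^p}\lesssim h^{1+1/p-\eps}$. This proves \eqref{eq:main} with $m=4$. If $p<4$, we also have
\[
wg^2=(h\mu)^p(h/\lambda)^{4-p}\log^2(2+\lambda/h)\lesssim h^p,
\]
which proves \eqref{eq:main} with $m=4$ when $k=0$.

From now on, $p\ge3$ and $\nu=\eps/2$. We may assume that $h$ is small, since otherwise all the estimates follow from \eqref{eq:energy} and the equivalence of norms.

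(ii) \emph{Maximum norm.} Let $\eta:=\max(\|e\|_\infty,4h^2)$ and $R:=\eta^{1/2}\ge2h$, and fix $x\in\Omega$. On $B(x,2R)$ we have $|\omega-\omega(x)|\lesssim R$ and $g\lesssim h\le R$. Hence $\varphi_\omega(t+R)\simeq\varphi_{\omega(x)}(t+R)$ on this ball for all $t\ge0$, and likewise for the derivatives. By Proposition \ref{prop:error}, $e$ is a $(\varphi_{\omega(x)},R)$-solution in $B(x,R)$. The corresponding constant $\Lambda$ does not depend on $m$, and so neither does the exponent $\alpha$ of Lemma \ref{lem:reg}.

Part (i) of that lemma, with $c=0$, gives $\mathcal E(R/2)\lesssim\eta/R+R=2R$. Part (ii) then gives $De(x)\lesssim\mathcal E(h)\lesssim(R/h)^{1-\alpha}R$. Therefore
\[
h\|De\|_{L^\infty}\lesssim h^\alpha\eta^{1-\alpha/2}.
\]
Proposition \ref{prop:levels} now reads $\eta\lesssim N(\theta_0+h^\alpha\eta^{1-\alpha/2})$, whence
\[
\eta\lesssim N\theta_0+N^{2/\alpha}h^2.
\]
Recall that $N\simeq h^{-2d/(m-1)}|\log h|^{d+1}$. As $\alpha$ is independent of $m$, we can choose $m$ so large that
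\begin{equation}\label{eq:eta}
\eta\lesssim h^{2-\eps/2},\qquad H^{-1}|\log h|^2\lesssim h^{-\eps/2}.
\end{equation}
Together with \eqref{eq:split} and $De\le2\eta/h$, this proves \eqref{eq:main.sup}.

(iii) \emph{Gradient in $L^1$.} Fix a cube $Q'$, with its polynomial $P$ from \eqref{eq:P}. For a dyadic subcube $S$ of side $s\ge h$, let $B_S$ be the concentric ball of radius $\sqrt d\,s$. Call $S$ \emph{good} if $\sup_{3B_S}P\le4\inf_{3B_S}P$, and \emph{bad} otherwise.

We first show that there are $O((H/s)^{d-1})$ bad cubes of side $s$. Fix a finite set of unit vectors $\mathbf n$ on which no non-zero homogeneous polynomial of degree $\le2m$ vanishes identically. On each line of direction $\mathbf n$, $P$ has at most $2m$ complex roots. Let $M\ge1$. By Fubini's theorem, for all $x\in Q'$ outside a set of measure $O(MsH^{d-1})$, all the roots of the polynomials $t\mapsto P(x+t\mathbf n)$ have modulus $\ge Ms$. Factorising these polynomials gives $|\partial_{\mathbf n}^jP(x)|\lesssim(Ms)^{-j}P(x)$, and hence $|\nabla^jP(x)|\lesssim(Ms)^{-j}P(x)$ for all $j\ge1$. If $M$ is a large constant, Taylor's formula shows that a cube of side $s$ containing such a point is good. The bad cubes thus lie in the exceptional set, which gives the count.

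Tile $Q'$ by the maximal good cubes and, where none exists, by cubes of side $s\in[h,2h)$. Every tile other than $Q'$ has a bad parent. Summing over the tiles, we obtain
\begin{equation}\label{eq:tiles}
\sum_Ss^{d-1}\lesssim H^{d-1}|\log h|.
\end{equation}

If $S$ is good, $\omega$ is comparable to a constant $\omega_S$ on $3B_S$. On $2B_S$, Taylor's formula for $\nabla u$ gives $|\nabla^2u|\lesssim\omega_S/s'+s'$ for all $0<s'\le s$. Taking $s'=\min(s,\omega_S^{1/2})$ yields $\mu\lesssim\omega/s+\omega^{1/2}$, and so
\[
\mu^2/\omega\lesssim\mu/s+1\lesssim1/s.
\]
By \eqref{eq:scales} and Proposition \ref{prop:error}, $e$ is a $(\varphi_{\omega_S},h^2|\log h|/s)$-solution in $B_S$. Lemma \ref{lem:reg}(i) and Jensen's inequality give $\fint_SDe\lesssim\eta|\log h|/s$. On the remaining tiles, the same bound follows from $De\le2\eta/h$. Summing over the tiles and over the cubes $Q'$, and using \eqref{eq:tiles} and \eqref{eq:eta}, we get
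\[
\|De\|_{L^1}\lesssim\eta H^{-1}|\log h|^2\lesssim h^{2-\eps}.
\]

(iv) \emph{Conclusion.} Since $\|De\|_{L^\infty}\lesssim h^{1-\eps}$, interpolation gives $\|De\|_{L^q}\lesssim h^{1+1/q-\eps}$ for all $q\in[1,\infty)$. We insert this bound in \eqref{eq:split}, taking $\eps<1/q$ when $k=0$. The case $q=p$ is \eqref{eq:main}.
\end{proof}

\subsubsection{Order barrier}\label{app:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We look for $u$ among the functions $u(x)=\frac12(\mathbf n\cdot x-\beta)^2$, with $|\mathbf n|=1$ and $\beta\in\R$. Their flux is $\sigma_1(\mathbf n\cdot x-\beta)\mathbf n$, where $\sigma_1(t):=|t|^{p-2}t$.

(i) \emph{The conformity defect of one element.} For an element $T$, let $v^T\in\Xz$ have the unknown on $T$ equal to $1$ and all its other unknowns equal to $0$. Fix $x_T\in T$, and set $\hat T:=(T-x_T)/h$. The divergence theorem gives, for $\psi$ of class $C^1$,
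\[
W_h(\psi,v^T)=h^{d-1}\int\psi(x_T+h\hat x)\cdot d\mathbf m_T(\hat x),\qquad\mathbf m_T:=\mathbf g_T-\nabla\mathbf 1_{\hat T},
\]
where $\mathbf g_T(\hat x):=h\nabla_hv^T(x_T+h\hat x)$ is supported in $\hat T$ and uniformly bounded.

The sets $\hat T$ lie in the closed unit ball, have measure $\gtrsim1$, and have bounded perimeter. The weak-$*$ closure $\mathcal M$ of all the measures $\mathbf m_T$ is therefore compact. By compactness in $BV$, each $\mathbf m\in\mathcal M$ has the form $\mathbf g-\nabla\mathbf 1_U$, where $\mathbf g\in L^2(\R^d)^d$ and $U$ is a bounded set of positive measure. It follows that
\begin{equation}\label{eq:divm}
\Div\mathbf m\ne0\qquad\forall\mathbf m\in\mathcal M.
\end{equation}
Otherwise we would have $\Delta\mathbf 1_U=\Div\mathbf g$, and hence $\mathbf 1_U\in H^1(\R^d)$, which is impossible.

(ii) \emph{The defect detects the flux.} Set
\[
\Theta_{\mathbf m}(\mathbf n,\beta):=\int\sigma_1(\mathbf n\cdot\hat x-\beta)\,\mathbf n\cdot d\mathbf m(\hat x).
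\]
For fixed $\mathbf n$, this is, up to a sign, the convolution of $\sigma_1$ with the image of the measure $\mathbf n\cdot\mathbf m$ under $\hat x\mapsto\mathbf n\cdot\hat x$. The function $\sigma_1$ is odd and homogeneous. It is not a polynomial, because $p$ is not an even integer. Its Fourier transform on $\R\setminus\{0\}$ is thus a non-zero multiple of $\operatorname{sgn}(s)|s|^{-p}$.

If $\Theta_{\mathbf m}$ vanished identically, we would get $\mathbf n\cdot\widehat{\mathbf m}(s\mathbf n)=0$ for all $\mathbf n$ and all $s\ne0$, in contradiction with \eqref{eq:divm}. Since $\Theta$ is jointly continuous and $\mathcal M$ is compact, there are $\beta_0,c_1>0$ with the following property: for every $\mathbf m\in\mathcal M$, we have $|\Theta_{\mathbf m}|\ge c_1$ on a subset of $\mathbb S^{d-1}\times[-\beta_0,\beta_0]$ of measure at least $c_1$.

(iii) \emph{Local lower bound.} Call $T$ \emph{active} for $(\mathbf n,\beta)$ if $\hat\beta:=(\beta-\mathbf n\cdot x_T)/h$ satisfies $|\hat\beta|\le\beta_0$ and $|\Theta_{\mathbf m_T}(\mathbf n,\hat\beta)|\ge c_1$. On an active element, $|\nabla u|\lesssim h$, and \eqref{eq:scheme} gives
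\[
\Big|\int_T\big(\sigma(\nabla u)-\sigma(\nabla_hu_h)\big)\cdot\nabla_hv^T\Big|=|W_h(\sigma(\nabla u),v^T)|\ge c_1h^{d-1}h^{p-1}.
\]
With $\delta_T:=\|\nabla u-\nabla_hu_h\|_{L^\infty(T)}$, this implies $(h+\delta_T)^{p-2}\delta_T\gtrsim h^{p-1}$, so that $\delta_T\gtrsim h$. The error is piecewise polynomial on a regular partition of $T$. Hence, if there are $n_h(\mathbf n,\beta)\ge1$ active elements,
\begin{equation}\label{eq:active}
\|\nabla u-\nabla_hu_h\|_{L^q(\Omega)}\gtrsim h\,\big(h^dn_h(\mathbf n,\beta)\big)^{1/q}\qquad\forall q\in[1,\infty].
\end{equation}

(iv) \emph{Choice of $u$.} Active elements lie within distance $O(h)$ of a hyperplane, so $n_h\lesssim h^{1-d}$. Moreover, $n_h$ vanishes outside a fixed bounded set of parameters. Each element is active on a set of parameters of measure at least $c_1h$, so the integral of $n_h$ is $\gtrsim h^{1-d}$. There is therefore $c_2>0$, independent of $h$, such that $n_h\ge c_2h^{1-d}$ on a set of measure at least $c_2$. These sets lie in a fixed set of finite measure, so some $(\mathbf n,\beta)$ belongs to infinitely many of them. For this choice, \eqref{eq:active} gives the result.
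\end{proof}

\begin{remark}[Homogeneous boundary conditions]
The argument is local. Multiplying the quadratic polynomials by a fixed cut-off function, and counting only the elements in a ball on which it equals $1$, gives the same lower bound for some $u\in C_c^\infty(\Omega)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} N. E. Aguilera, L. A. Caffarelli, Regularity results for discrete solutions of second order elliptic problems in the finite element method, Calcolo 23 (1986).

\bibitem{AL} M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987).

\bibitem{BL} J. W. Barrett, W. B. Liu, Finite element approximation of the $p$-Laplacian, Math. Comp. 61 (1993).

\bibitem{CT} C. Carstensen, N. T. Tran, Local discontinuous Galerkin FEM for convex minimization, arXiv:2604.08246 (2026).

\bibitem{Chow} S.-S. Chow, Finite element error estimates for non-linear elliptic equations of monotone type, Numer. Math. 54 (1989).

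\bibitem{Ciarlet} P. G. Ciarlet, The Finite Element Method for Elliptic Problems, North-Holland, 1978.

\bibitem{DD17} D. A. Di Pietro, J. Droniou, $W^{s,p}$-approximation properties of elliptic projectors on polynomial spaces, with application to the error analysis of a Hybrid High-Order discretisation of Leray--Lions problems, Math. Models Methods Appl. Sci. 27 (2017).

\bibitem{DD20} D. A. Di Pietro, J. Droniou, The Hybrid High-Order Method for Polytopal Meshes, Springer, 2020.

\bibitem{DDH} D. A. Di Pietro, J. Droniou, A. Harnist, Improved error estimates for Hybrid High-Order discretizations of Leray--Lions problems, Calcolo 58 (2021).

\bibitem{DDM} D. A. Di Pietro, J. Droniou, G. Manzini, Discontinuous Skeletal Gradient Discretisation methods on polytopal meshes, J. Comput. Phys. 355 (2018); arXiv:1706.09683.

\bibitem{DR} L. Diening, M. R\r{u}\v{z}i\v{c}ka, Interpolation operators in Orlicz--Sobolev spaces, Numer. Math. 107 (2007).

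\bibitem{DSS} L. Diening, T. Scharle, E. S\"uli, Uniform H\"older-norm bounds for finite element approximations of second-order elliptic equations, IMA J. Numer. Anal. 41 (2021).

\bibitem{Dolzmann} G. Dolzmann, Optimal convergence for the finite element method in Campanato spaces, Math. Comp. 68 (1999).

\bibitem{GDM} J. Droniou, R. Eymard, T. Gallou\"et, C. Guichard, R. Herbin, The Gradient Discretisation Method, Springer, 2018.

\bibitem{EL} C. Ebmeyer, W. B. Liu, Quasi-norm interpolation error estimates for the piecewise linear finite element approximation of $p$-Laplacian problems, Numer. Math. 100 (2005).

\bibitem{FR} J. Frehse, R. Rannacher, Asymptotic $L^\infty$-error estimates for linear finite element approximations of quasilinear boundary value problems, SIAM J. Numer. Anal. 15 (1978).

\bibitem{GM} R. Glowinski, A. Marrocco, Sur l'approximation, par \'el\'ements finis d'ordre un, et la r\'esolution, par p\'enalisation-dualit\'e, d'une classe de probl\`emes de Dirichlet non lin\'eaires, RAIRO Anal. Num\'er. 9 (1975).

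\bibitem{Grisvard} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

\bibitem{HM} A. Harnist, R. Mottier, A priori error estimates for a Hybrid High-Order method on variable-exponent Leray--Lions problems, arXiv:2610.21611 (2026).

\bibitem{Hormander} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{Kaltenbach} A. Kaltenbach, Error analysis for a Crouzeix--Raviart approximation of the $p$-Dirichlet problem, arXiv:2210.12116 (2022).

\bibitem{KP} K. Kurdyka, A. Parusi\'nski, Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture, Adv. Stud. Pure Math. 43 (2006).

\bibitem{Lieberman} G. M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations, Comm. Partial Differential Equations 16 (1991).

\bibitem{LV} P.-L. Lions, C. Villani, R\'egularit\'e optimale de racines carr\'ees, C. R. Acad. Sci. Paris S\'er. I 321 (1995).

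\bibitem{SZ} L. R. Scott, S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp. 54 (1990).

\bibitem{Tyukhtin} V. B. Tyukhtin, The rate of convergence of approximation methods for solving one-sided variational problems, Vestnik Leningrad. Univ. Mat. Mekh. Astronom. 13 (1982).

\bibitem{Yomdin} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, Math. Ann. 264 (1983).

\end{thebibliography}

\end{document}
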